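\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FR}{{\cal F}}
\newcommand{\HR}{{\cal H}}
\newcommand{\NR}{{\cal N}}
\newcommand{\VR}{{\cal V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathbf{a}}
\newcommand{\fb}{\mathbf{b}}
\newcommand{\fz}{\mathbf{z}}
\newcommand{\fh}{\mathbf{h}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Existence of Optimal Controls without Convexity for Degenerate Non-Markovian Systems with a Scalar Backward State}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract} We study a controlled forward-backward system whose scalar backward state has a controlled, possibly vanishing, diffusion coefficient, and whose data depend measurably on the path of the forward process. The cost and the constraints are nonlinear functions of the initial value and of finitely many expectations. We prove that every relaxed control can be replaced by a strict feedback control which gives exactly the same values to all these quantities. No ellipticity is assumed, and convexity is needed at most among actions having the same diffusion coefficient. This yields optimal controls for backward equations with an arbitrary continuous dependence on a bounded variable $Z$, optimal contracts with bounded sensitivities and pure actions in path-dependent principal-agent problems, and optimal portfolios under compact nonconvex constraints for general utilities. The proof splits the conditional law of the state by means of a nonlinear stochastic Fokker-Planck equation.

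\section{Introduction}

The object of this paper is the controlled system
\begin{equation}\label{sys}
\left\{\begin{array}{l}
dX_t=h(t,X,Y_t,u_t)dt+dW_t,\\
dY_t=-f(t,X,Y_t,u_t)dt+Z_t\cdot dX_t,\quad Z_t=z(t,X,Y_t,u_t),\quad t\in[0,T],\\
X_0=0,\quad Y_0=y_0.
\end{array}\right.
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion for a filtration which may be larger than its own, $Y$ is real-valued, and $u$ takes its values in a compact metric space $U$. The coefficients may depend in any measurable way on the past of $X$, for instance through a diffusion driven by $X$. To a control we attach the vector
\[
J=E\left[\int_0^T\ell(t,X,Y_t,u_t)dt+g(X,Y_T)\right]\in\R^N,
\]
and the problem is to
\begin{equation}\label{pb}
\mbox{minimize } F(y_0,J)\quad\mbox{under the constraint } (y_0,J)\in{\cal K}.
\end{equation}
If $Z$ is a component of the control and one of the constraints reads $E[|Y_T-\Phi(X)|\wedge1]=0$, the second line of (\ref{sys}) is a backward stochastic differential equation (BSDE). Then $F=y_0$ is a recursive cost, and general criteria are those of the control theory of BSDEs developed by Peng \cite{peng} and by Dokuchaev and Zhou \cite{dz}. The principal's problem of contract theory has the same form, after the reduction of Sannikov \cite{san} and of Cvitani\'c, Possama\"{\i} and Touzi \cite{cpt}.

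Compactness arguments provide optimal relaxed controls. To turn them into strict ones, El Karoui, Nguyen and Jeanblanc-Picqu\'e \cite{enj} and Haussmann and Lepeltier \cite{hl} assume that the set of available drifts, diffusion matrices and running costs is convex. Buckdahn, Labed, Rainer and Tamer \cite{blrt} brought this method to recursive costs by regarding $(X,Y)$ as a forward diffusion controlled by a bounded pair $(Z,u)$. Their work is our starting point. As the diffusion matrix of $(X,Y)$ is quadratic in $Z$, they have to add a martingale orthogonal to $W$, and their convexity hypothesis essentially makes the driver affine in $Z$ (Remark \ref{remH}). The related works \cite{bgm} and \cite{bkmm} also obtain strict controls from convexity.

Convexity is classically known to be superfluous in two situations: when the control acts only through a change of measure (Davis \cite{davis}), and for uniformly elliptic Markovian problems (Krylov \cite{kry}, Borkar \cite{bor}). System (\ref{sys}) belongs to neither. It is not Markovian, and whatever action is chosen, its $d+1$ components are driven by $d$ noises. This degeneracy is the main obstacle to the existence of optimal contracts. Kr\v{s}ek and Possama\"{\i} \cite{kp} overcome it, under tightness conditions, by letting the agent use measure-valued actions. Pure optimal contracts are known in particular models; see \cite{bdv} and the references in \cite{kp}.

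Our aim is to show that convexity with respect to the diffusion coefficient can be dispensed with altogether. Theorem \ref{main} states that strict feedback controls attain exactly the same vectors $J$ as relaxed controls. The only convexity assumption concerns actions with the same $z$ and different $f$. It is void if $z$ is one-to-one in $u$, or more generally if $f$ is a function of $(t,X,Y,Z)$. To our knowledge the result is new even for $h=f=0$, $N=1$ and a set $U$ with two elements.

As in Lindenstrauss's proof \cite{lin} of Lyapunov's theorem and in the convex analytic method of \cite{bor}, we show that extreme points are pure. The difficulty is to perturb a mixed control without leaving the support of its conditional law given $X$. This law solves a degenerate stochastic Fokker-Planck equation with measurable coefficients. We construct the perturbation from a nonlinear version of that equation, chosen so that the conditional law and its opposite are barriers. An energy estimate in $H^{-1}$ then shows that the perturbation survives the passage to the limit, thanks to the noise which the mixing itself creates.

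The theorem has limits: $Y$ is scalar, $Z$ is bounded, and the reference system is part of the control. Moreover $X$ is controlled only through a change of measure, so we do not recover the theorem of \cite{blrt}, which allows a general forward equation but only the cost $Y_0$. We show by examples that none of these restrictions can simply be removed.

Section 2 contains the assumptions, the main theorem and the preliminaries on relaxed controls. In Section 3 we study the approximating Fokker-Planck equations. In Section 4 we pass to the limit and prove the theorem. Section 5 gives the applications and discusses the assumptions.

\section{Notations, preliminaries and main theorem}

Let $\Omega=C([0,T];\R^d)$, with the canonical process $X$, the Wiener measure $P$, the expectation $E$, the canonical filtration $(\FR_t)$ and its predictable $\sigma$-field ${\cal P}$. We complete the filtration when using stochastic calculus. A function $\theta(t,\omega,y,u)$ is called \emph{predictable} if it is ${\cal P}\otimes{\cal B}(\R)\otimes{\cal B}(U)$-measurable, and \emph{Carath\'eodory} if it is moreover continuous in $(y,u)$. We assume throughout:
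\begin{itemize}
\item[(A)] The $\R^d$-valued functions $h,z$ and the real function $f$ are Carath\'eodory and bounded by a constant $L$. The function $\ell$ is Carath\'eodory, $g(\omega,y)$ is Borel and continuous in $y$, both are $\R^N$-valued, and $|\ell|+|g|\le L\exp(L\|\omega\|_\infty+L|y|)$.
\end{itemize}
Our structural assumption is the following.
\begin{itemize}
\item[(C)] For all $(t,\omega,y)$ and $\zeta\in\R^d$, let $U_\zeta=\{u\in U\,|\,z(t,\omega,y,u)=\zeta\}$. Either $f(t,\omega,y,\cdot)$ is constant on $U_\zeta$, or the set $\{(h,f,\ell)(t,\omega,y,u)\,|\,u\in U_\zeta\}$ is convex.
\end{itemize}
We write $b=z\cdot h-f$ for the drift of $Y$, and we collect the characteristics in the vector
\[ c=(|z|^2,b,z,h). \]

A \emph{reference system} is a probability space, with probability $Q$, endowed with a filtration satisfying the usual conditions and a $d$-dimensional Brownian motion $W$. A \emph{strict control} consists of a reference system, a predictable $U$-valued process $u$ and a continuous adapted solution $(X,Y)$ of (\ref{sys}), with $y_0$ deterministic. It is a \emph{feedback} if $u_t=\mathsf{u}(t,X,Y_t)$ for a predictable function $\mathsf{u}$.

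In a \emph{relaxed control}, $u$ is replaced by a predictable process $q$ of probability measures on $U$. With the notation $\bar\theta_t=\int\theta(t,X,Y_t,u)q_t(du)$, we require $X_0=0$, $Y_0=y_0$ and
\begin{equation}\label{rel}
dX_t=\bar h_tdt+dW_t,\qquad dY_t=\bar b_tdt+\bar z_t\cdot dW_t+dM_t,\qquad d\langle Y\rangle_t=\overline{|z|^2}_t\,dt,
\end{equation}
where $M$ is a continuous martingale orthogonal to $W$. We set $J=E^Q[\int_0^T\bar\ell_tdt+g(X,Y_T)]$. Strict controls correspond to $q_t=\delta_{u_t}$.

\begin{theorem}\label{main}
Assume (A) and (C).\\
1) For every relaxed control there is a strict feedback control with the same $y_0$ and the same vector $J$.\\
2) The set ${\cal R}(y_0)$ of the vectors $J$ of strict controls starting from $y_0$ is nonempty and convex. For every compact ${\cal Y}\subset\R$, the set $\{(y_0,j)\,|\,y_0\in{\cal Y},\ j\in{\cal R}(y_0)\}$ is compact.\\
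3) Let ${\cal K}\subset{\cal Y}\times\R^N$ be closed and let $F$ be lower semicontinuous. If some control, strict or relaxed, satisfies the constraint, then problem (\ref{pb}) is solved by a strict feedback control, which is also optimal among relaxed controls.
\end{theorem}

Almost sure constraints are included, because they state that a nonnegative function has zero expectation. Components of $\ell$ which do not depend on $u$, and all components of $g$, play no role in (C).

The theorem is proved in Section \ref{conv}. From now until the end of that section we suppose that $g=0$. This is no restriction: extend the horizon to $T+1$, and put $h=z=0$, $f=0$ and $\ell=g(\omega|_{[0,T]},y)$ on $(T,T+1]$.

We first recall the compactness of relaxed controls, in a form which covers approximate ones. We view $q_t(du)dt$ as an element of the compact space $\VR$ of measures on $[0,T]\times U$ whose first marginal is the Lebesgue measure. The argument is that of \cite{enj}, combined with the stable convergence of \cite{jm}.

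\begin{lemma}\label{comp}
Let $(X^n,Y^n,q^n)$ be defined on reference systems. Suppose that $(X^n,Y^n)$ satisfies (\ref{rel}) with $\bar c$ replaced by a uniformly bounded predictable process $c^n$, that $X^n_0=0$, that $Y^n_0\to y_0$ in probability, and that
\[
E^{Q^n}\int_0^T\Big|c^n_t-\int c(t,X^n,Y^n_t,u)q^n_t(du)\Big|dt\to0 .
\]
Then there is a relaxed control $(X,Y,q)$ starting from $y_0$ such that, along a subsequence, $E^{Q^n}\Theta(X^n,Y^n,q^n)\to E^Q\Theta(X,Y,q)$ for every bounded Borel function $\Theta$ which is continuous in its last two arguments.
\end{lemma}

\noindent{\bf Proof:} The laws are tight on $\Omega\times C([0,T])\times\VR$, and we take a convergent subsequence. By Girsanov's theorem the laws of the $X^n$ have densities which are bounded in $L^2(P)$, and the same holds for the limit. Given $\delta>0$, choose a compact $K\subset C([0,T])\times\VR$ of mass at least $1-\delta$ for all $n$. By Lusin's theorem, applied to $\omega\mapsto\Theta(\omega,\cdot)\in C(K)$, the function $\Theta$ is continuous on $K'\times K$ for some compact $K'$ with $P(K')\ge1-\delta^2$. A Tietze extension of this restriction gives the asserted convergence up to an error $O(\delta)$, and $\delta$ is arbitrary.

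System (\ref{rel}) is equivalent to the martingale problem for the operator
\[
\tfrac12\Delta_x+z\cdot\nabla_x\partial_y+\tfrac12|z|^2\partial_y^2+h\cdot\nabla_x+b\,\partial_y ,
\]
averaged under $q_t$. This problem consists of identities $E\Theta=0$ with $\Theta$ as above. They hold asymptotically along the sequence, hence in the limit. $\bullet$\\

Applied to the Euler scheme for a constant control, the lemma shows that relaxed controls exist. Their laws form a convex set for fixed $y_0$, since the martingale problem is linear in the law. Since $c$ is bounded, $\|X\|_\infty+\|Y\|_\infty$ has exponential moments of all orders, uniformly over relaxed controls with $y_0\in{\cal Y}$. So $J$ also converges in Lemma \ref{comp} when the approximations are relaxed controls.

We shall describe controls through the conditional law of $Y$ given $X$. Let $v$ and $\Pi=(\fa,\fb,\fz,\fh)$ be predictable processes on $\Omega$ whose values are functions or measures on $\R$, with $\fz,\fh$ having $d$ components. We say that $v$ solves
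\begin{equation}\label{E}
dv=\left(\tfrac12\partial_y^2\fa-\partial_y\fb\right)dt+\left(\fh-\partial_y\fz\right)\cdot dX
\end{equation}
on $[t_0,T]$, with \emph{flux} $\Pi$ and a given initial value, if the integral form of (\ref{E}), tested against any Schwartz function, holds for almost all $(t,\omega)$.

A \emph{flow} on $[t_0,T]$ is a predictable kernel $m_t(dy,du)$ of finite signed measures, with $E\int\|m_t\|^2dt<\infty$ (total variation norm), whose $y$-marginal $\rho$ solves (\ref{E}) with the $y$-marginal of $cm$ as flux. Explicitly,
\begin{equation}\label{FP}
\rho_t(\psi)=\nu(\psi)+\int_{t_0}^tm_s\left(\tfrac12|z|^2\psi''+b\psi'\right)ds+\int_{t_0}^tm_s(z\psi'+h\psi)\cdot dX_s ,
\end{equation}
where the initial value $\nu$ is $\FR_{t_0}$-measurable and $E\|\nu\|^2<\infty$. We denote by $\mm$ the measure $dt\,P(d\omega)\,m_t(dy,du)$.

Consider a relaxed control and a bounded predictable weight $w_t(u)$ on its reference system. Define a kernel $m^w$ by
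\[
E\int_0^Tm^w_t(\theta)dt=E^Q\int_0^T\!\!\int\theta(t,X,Y_t,u)w_t(u)q_t(du)dt
\]
for bounded predictable $\theta$, and put $m=m^1$. Then $m^w=\Psi m$ with $|\Psi|\le\sup|w|$, and $J=\int\ell\,d\mm$. By Girsanov's theorem, $Q=\Gamma_TQ^0$, where $X$ is a Brownian motion under $Q^0$ and $d\Gamma=\Gamma\bar h\cdot dX$, $\Gamma_0=1$. Thus $m^w_t(\theta)=E^{Q^0}[\Gamma_t\int\theta w_t\,dq_t\,|\,\FR^X_t]$. It\^o's formula gives
\[
d(\Gamma\psi(Y))=\Gamma\;\overline{\tfrac12|z|^2\psi''+b\psi'}\;dt+\Gamma\;\overline{z\psi'+h\psi}\cdot dX+\Gamma\psi'(Y)dM .
\]
Conditioning on $X$ removes the last term, because $M$ is orthogonal to $X$. Hence $m$ is a nonnegative flow on $[0,T]$ with initial value $\delta_{y_0}$, which we call the flow of the control. In the same way, $m^w$ is a flow on $[t_0,T]$ if $w$ is a bounded random variable known at time $t_0$.

\section{An Approximating Fokker-Planck Equation}\label{approx}

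In this section we smooth a given flow and construct a perturbation of the smoothed equation. The dimension of $Y$ enters through the following energy inequality.

Let $(\cdot,\cdot)$ and $\|\cdot\|_2$ be the scalar product and the norm of $L^2(\R)$, and let $\HR$ be the space of predictable elements of $L^2([t_0,T]\times\Omega\times\R)$. For $\kappa\ge1$ put $G=(\kappa^2-\partial_y^2)^{-1}$ and $|v|_\kappa^2=(v,Gv)$. We use the Gelfand triple $L^2\subset H^{-1}\subset H^{-2}$, with the norm $|\cdot|_\kappa$ on $H^{-1}$, as is customary for porous media equations. We need two results of Krylov and Rozovskii (see \cite{lr}, Theorems 4.2.4 and 4.2.5) on a Gelfand triple $V\subset H\subset V^*$ of separable Hilbert spaces.
\begin{itemize}
\item If $dv=A\,dt+B\cdot dX$, with $v,A,B$ square integrable in $V,V^*,H^d$ and an initial value square integrable in $H$, then $v$ has a version which is continuous in $H$, and $dE\|v\|_H^2=E[2\langle A,v\rangle+\|B\|_H^2]dt$.
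\item Let $A(t,\omega,\cdot):V\to V^*$ and $B(t,\omega,\cdot):V\to H^d$ be predictable, uniformly Lipschitz and square integrable at $0$. Suppose that, for some $\delta>0$,
\[
2\langle A(v)-A(v'),v-v'\rangle+\|B(v)-B(v')\|_H^2\le-\delta\|v-v'\|_V^2+C\|v-v'\|_H^2 .
\]
Then $dv=A(v)dt+B(v)\cdot dX$ has a unique solution which is square integrable in $V$, for every initial value which is square integrable in $H$.
\end{itemize}

Let $v\in\HR$ solve (\ref{E}) with a flux in $\HR$ and an initial value $\nu\in L^2(\Omega\times\R)$. Since $\partial_y^2G=\kappa^2G-{\rm Id}$ and $|\partial_y\fz|_\kappa\le\|\fz\|_2$, the first result gives, for $t_1\ge t_0$,
\begin{equation}\label{energy}
E|v_{t_1}|_\kappa^2+E\int_{t_0}^{t_1}\!\!\int\left(v\fa-|\fz|^2\right)dy\,dt\le E|\nu|_\kappa^2+E\int_{t_0}^{t_1}R_\kappa\,dt,
\end{equation}
where
\[
R_\kappa=\kappa^2(Gv,\fa)+2(\partial_yGv,\fb)+2(\fz,\partial_yG\fh)+|\fh|_\kappa^2 .
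\]
For $\kappa=1$ the kernel of $G$ is $\frac12e^{-|y|}$, which is bounded together with its derivative. For general $\kappa$ we use Plancherel's formula. This gives the two bounds
\begin{equation}\label{R}
|R_1|\le C\left(\|v\|_{L^1}+\|\Pi\|_{L^1}\right)^2,\qquad
|R_\kappa|\le C\left(\kappa|v|_\kappa\|\Pi\|_2+\kappa^{-1}\|\Pi\|_2^2\right).
\end{equation}

A family of vectors $\gamma=(\gamma^a,\gamma^b,\gamma^z,\gamma^h)$ is called \emph{regular} if it is bounded and $\gamma^a-|\gamma^z|^2\ge\eps$ for some fixed $\eps>0$. Regularity is preserved by averaging.

\begin{proposition}\label{lin}
Let $\nu\in L^2(\Omega\times\R)$ be $\FR_{t_0}$-measurable.\\
1) Let $\Pi(t,\omega,y,v)$ be predictable, with $\Pi(\cdot,0)\in\HR$, and suppose that its difference quotients in $v\in\R$ form a regular family. Then (\ref{E}) with flux $\Pi(v)$ and initial value $\nu$ has a unique solution $v\in\HR$.\\
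2) Let $\Pi(v)=\gamma v$ with $\gamma(t,\omega,y)$ regular, and let $\nu\ge0$ with $E\|\nu\|_{L^1}^2<\infty$. Then $v\ge0$.\\
3) If moreover $\gamma$ is uniformly Lipschitz in $y$, then $(v_t,\psi)=\|\nu\|_{L^1}E[\hat\Gamma_t\psi(\hat Y_t)\,|\,\FR_t]$, where, on an extension of $\Omega$ carrying an independent Brownian motion $B$,
\[
d\hat Y=(\gamma^b-\gamma^z\cdot\gamma^h)(\hat Y)dt+\gamma^z(\hat Y)\cdot dX+\sqrt{\gamma^a-|\gamma^z|^2}\,(\hat Y)dB,\qquad d\hat\Gamma=\hat\Gamma\gamma^h(\hat Y)\cdot dX,
\]
$\hat\Gamma_{t_0}=1$, and $\hat Y_{t_0}$ has the conditional density $\nu/\|\nu\|_{L^1}$ given $X$ and $B$.
\end{proposition}

\noindent{\bf Proof:} 1) If $\Pi=\gamma v$ with $\gamma$ regular, then $v\fa-|\fz|^2\ge\eps v^2$. By (\ref{R}), for a large fixed $\kappa$ we also have $R_\kappa\le\frac\eps2\|v\|_2^2+C|v|_\kappa^2$. Applied to the difference of two functions, this is the monotonicity required in the second result quoted above.

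We next prove 3). The equation for $\hat Y$ has Lipschitz coefficients. By the computation at the end of Section 2, the measure $\hat\rho_t(\psi)=\|\nu\|_{L^1}E[\hat\Gamma_t\psi(\hat Y_t)|\FR_t]$ solves (\ref{E}) with flux $\gamma\hat\rho$. Let $k$ be a smooth probability density with compact support. Then $\hat\rho*k$ solves (\ref{E}) with flux $(\gamma\hat\rho)*k$, and by the Cauchy-Schwarz inequality
\[
(\hat\rho*k)\,\big((\gamma^a\hat\rho)*k\big)-|(\gamma^z\hat\rho)*k|^2\ge\eps(\hat\rho*k)^2 .
\]
Now (\ref{energy}) and (\ref{R}) with $\kappa=1$ bound $\hat\rho*k$ in $\HR$, uniformly in $k$. So $\hat\rho$ has a density in $\HR$, and this density is $v$ by uniqueness.

2) Let $\gamma^n$ be mollifications of $\gamma$ in $y$. They are regular with the same constants, and the corresponding solutions $v^n$ are nonnegative by 3). The difference $v^n-v$ has the flux $\gamma^n(v^n-v)+(\gamma^n-\gamma)v$. By (\ref{energy}), (\ref{R}) and Gronwall's lemma, $\|v^n-v\|_\HR\le C\|(\gamma^n-\gamma)v\|_\HR\to0$. $\bullet$\\

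Let now $m$ be a nonnegative flow on $[t_0,T]$ with nonnegative initial value $\nu$. We disintegrate it as $m_t(dy,du)=\rho_t(dy)\mu_{t,y}(du)$, with $\mu$ predictable, and we put
\[
\hat z(t,\omega,y)=\int z\,d\mu_{t,y},\qquad s^2(t,\omega,y)=\int|z-\hat z|^2d\mu_{t,y} .
\]
The function $s^2$ measures the mixing of diffusion coefficients. Our main task is to make it vanish.

For $\eps\in(0,1]$ let $k_t=k^\eps_t$ be the density of $\sqrt\eps\,(\Xi+B_{1+t})$, where $\Xi$ has the density $\frac12e^{-|y|}$ and is independent of the Brownian motion $B$. Then $\partial_tk=\frac\eps2\partial_y^2k$ and $|\partial_yk|\le k/\sqrt\eps$. For a bounded predictable $\theta$ we set
\[
[\theta]_t(y)=\int k_t(y-y')\theta(t,\omega,y',u)m_t(dy',du),\qquad r=[1],\qquad\langle\theta\rangle=[\theta]/r,
\]
with $\langle\theta\rangle=0$ where $m_t=0$. Elsewhere $r>0$, and $\langle\cdot\rangle$ is an average under a probability measure. The function $\langle\theta\rangle$ is Lipschitz in $y$, with constant $2\sup|\theta|/\sqrt\eps$. Finally, put
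\[
S^2=\langle|z|^2\rangle-|\langle z\rangle|^2,\qquad c^\eps=\langle c\rangle+(\eps,0,0,0).
\]
The coefficient $c^\eps$ is regular. Using $k_t*\psi$ as a time-dependent test function in (\ref{FP}), we see that $r\in\HR$ solves (\ref{E}) with flux $c^\eps r$ and initial value $\nu*k_{t_0}$.

The second part of the next proposition is a superposition principle. For $h=0$ such a principle is due to Lacker, Shkolnikov and Zhang \cite{lsz}. Like theirs, our proof follows the mollification scheme of Figalli \cite{fig}.

\begin{proposition}\label{sup}
Let $m$ be a nonnegative flow on $[0,T]$ with initial value $\delta_{y_0}$.\\
1) For almost all $(t,\omega)$, the measure $s^2\rho_t$ is absolutely continuous.\\
2) There is a relaxed control with flow $m$, for which $q_t=\mu_{t,Y_t}$ almost everywhere.
\end{proposition}

\noindent{\bf Proof:} 1) By (\ref{energy}) and (\ref{R}) with $\kappa=1$, we have $E\int\!\!\int S^2r^2dy\,dt\le C$, uniformly in $\eps$. Since $[s^2]\le S^2r$ and $[s^2]\le L^2r$, the functions $[s^2]=(s^2\rho_t)*k^\eps_t$ are bounded in $\HR$. By Fatou's lemma, $s^2\rho_t$ has a density in $L^2(\R)$ for almost all $(t,\omega)$.

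2) Apply Proposition \ref{lin}, 3) with $\gamma=c^\eps$, and change the measure to $Q^\eps$ with the density $\hat\Gamma_T$. Then $(X,\hat Y)$ satisfies (\ref{rel}) with the characteristics $c^\eps_t(\hat Y_t)$, and $(X_{\cdot\wedge t},\hat Y_t)$ has the law $P(d\omega)r_t(y)dy$. Define $q^\eps$ by $q^\eps_t(\varphi)=\langle\varphi\rangle_t(\hat Y_t)$ for $\varphi\in C(U)$. For a bounded Carath\'eodory function $\theta$,
\begin{multline*}
E^{Q^\eps}\int_0^T\Big|\langle\theta\rangle_t(\hat Y_t)-\int\theta(t,X,\hat Y_t,u)q^\eps_t(du)\Big|dt\\
\le\int\!\!\int k_t(y-y')\,|\theta(t,\omega,y',u)-\theta(t,\omega,y,u)|\,dy\;\mm(dt,d\omega,dy',du),
\end{multline*}
and this tends to $0$ by dominated convergence. Taking $\theta=c$, we may apply Lemma \ref{comp}. Since $E^{Q^\eps}\int\langle\theta\rangle_t(\hat Y_t)dt=\int\theta\,d\mm$, the limit is a relaxed control with flow $m$.

Fix $\varphi\in C(U)$, put $\hat\varphi(t,\omega,y)=\mu_{t,y}(\varphi)$, and let $\zeta(t,\omega,y)$ be bounded and Carath\'eodory. As $\langle\varphi\rangle=\langle\hat\varphi\rangle$, the estimate above with $\theta=\zeta$ gives
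\[
\limsup_{\eps\to0}E^{Q^\eps}\int_0^T|q^\eps_t(\varphi)-\zeta(t,X,\hat Y_t)|dt\le\|\hat\varphi-\zeta\|_{L^1(\mm)} .
\]
The time integral is the increasing limit, along dyadic partitions, of the sums $\sum_i|\int_{t_i}^{t_{i+1}}(\cdots)dt|$, to which Lemma \ref{comp} applies. So the bound holds for the limiting control. Letting $\zeta\to\hat\varphi$ in $L^1(\mm)$, we obtain $q_t(\varphi)=\hat\varphi(t,X,Y_t)$ almost everywhere. $\bullet$\\

We come to the perturbation. Return to a nonnegative flow $m$ on $[t_0,T]$. Let $i=i(t,\omega,y)$ be the first index for which the variance of the component $z^i$ under $\mu_{t,y}$ is maximal, and put $\chi=(z^i-\hat z^i)/(4L)$. Then
\begin{equation}\label{chi}
|\chi|\le\tfrac12,\qquad\int\chi\,d\mu_{t,y}=0,\qquad\int\chi^2d\mu_{t,y}>0\ \mbox{ wherever } s^2>0 .
\end{equation}
In particular $\langle\chi\rangle=0$. We write $\beta(x)=(1-x^2)^+$.

\begin{proposition}\label{pert}
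Let $I=[t_0,t_1]$ and $\eps\in(0,1]$. There is a predictable function $\phi^\eps(t,\omega,y)$ with values in $[-1,1]$ such that, with $\eta^\eps=\one_I(t)\beta(\phi^\eps)/(1+r)$, the process $v=\phi^\eps r$ solves (\ref{E}) with zero initial value and flux $c^\eps v+\eta^\eps[\chi c]$. Moreover
\begin{equation}\label{low}
E\int_I\!\int\frac{S^2r^2}{(1+r)^2}\,dy\,dt\le2E\int_I\!\int S^2r\,\eta^\eps\,dy\,dt+C_0E\int_I\|m_t\|^2dt ,
\end{equation}
where $C_0$ depends only on $L$ and $d$.
\end{proposition}

\noindent{\bf Proof:} Consider the nonlinear flux
\[
\Pi(v)=c^\eps v+\one_I\,\frac{r}{1+r}\,\beta\Big(\frac vr\Big)\langle\chi c\rangle ,
\]
whose second term is $0$ where $r=0$. Since $\beta$ is $2$-Lipschitz, the difference quotients of $\Pi$ have the form $\langle(1+\tau\chi)c\rangle+(\eps,0,0,0)$ with $|\tau|\le2$. By (\ref{chi}), $1+\tau\chi$ is nonnegative and has average $1$. Jensen's inequality therefore shows that these quotients form a regular family. Let $v$ be the solution with zero initial value given by Proposition \ref{lin}, 1).

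As $\beta(\pm1)=0$, both $r$ and $-r$ solve the same nonlinear equation. Hence $r-v$ and $r+v$ solve linear equations whose coefficients are difference quotients of $\Pi$, with the initial value $\nu*k_{t_0}\ge0$. By Proposition \ref{lin}, 2), we have $|v|\le r$. We set $\phi^\eps=v/r$, and $\phi^\eps=0$ where $r=0$. In the rest of the proof we write $\phi,\eta$ for $\phi^\eps,\eta^\eps$.

The flux of $v$ has the components
\[
\fa=(\langle|z|^2\rangle+\eps)v+r\eta\langle\chi|z|^2\rangle,\qquad\fz=\langle z\rangle v+r\eta\langle\chi z\rangle .
\]
Using $\langle\chi\rangle=0$, then $|\chi|\le\frac12$, and finally $r\eta\le1$, we get
\begin{align*}
v\fa-|\fz|^2&=(S^2+\eps)v^2+vr\eta\,\big\langle\chi|z-\langle z\rangle|^2\big\rangle-r^2\eta^2\big|\big\langle\chi(z-\langle z\rangle)\big\rangle\big|^2\\
&\ge S^2\left(v^2-\tfrac12|v|r\eta-\tfrac14r^2\eta^2\right)\ \ge\ S^2\left(\tfrac34v^2-\tfrac12r\eta\right).
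\end{align*}
Furthermore $|v|+|\Pi(v)|\le Cr$, with $C$ independent of $\eps$, and $\|r_t\|_{L^1}=\|m_t\|$. So (\ref{energy}) and (\ref{R}) with $\kappa=1$ yield
\[
E\int_I\!\int S^2v^2\,dy\,dt\le\tfrac23E\int_I\!\int S^2r\eta\,dy\,dt+C_0E\int_I\|m_t\|^2dt .
\]
On $I$ we have
\[
\frac{r^2}{(1+r)^2}=\frac{\phi^2r^2}{(1+r)^2}+\frac{(1-\phi^2)r^2}{(1+r)^2}\le v^2+r\eta ,
\]
and (\ref{low}) follows. $\bullet$

\section{Convergence of the Approximating Equations}\label{conv}

We now let $\eps\to0$. For a nonnegative kernel $m$, let $p(t,\omega,y)$ be the density of the absolutely continuous part of $\rho_t$, and define
\[
D(m_t)=\int\frac{s^2p^2}{(1+p)^2}\,dy\ \le\ L^2\|m_t\| .
\]
This functional is Lipschitz for the total variation norm, with a constant depending only on $L$. Indeed, $A=s^2p=\min_{|\zeta|\le L}\int|z-\zeta|^2p\,d\mu_{t,y}$ is a Lipschitz function of the measure $p\mu_{t,y}$, and $Ap/(1+p)^2$ has bounded derivatives on the convex set $\{0\le A\le L^2p\}$.

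\begin{proposition}\label{key}
Let $m$ be a nonnegative flow on $[t_0,T]$ and let $I=[t_0,t_1]$. Suppose that
\begin{equation}\label{crit}
E\int_ID(m_t)dt>C_0E\int_I\|m_t\|^2dt .
\end{equation}
Then there is a predictable function $\Psi$ with $|\Psi|\le1$ such that $\Psi m$ is a flow with zero initial value which does not vanish identically on $I$.
\end{proposition}

\noindent{\bf Proof:} With the functions of Proposition \ref{pert}, put
\[
\Psi^\eps=k_t*\phi^\eps+(k_t*\eta^\eps)\chi .
\]
Since $|x|+\frac12(1-x^2)\le1$ on $[-1,1]$, we have $|\Psi^\eps|\le1$. Along a subsequence, $k*\phi^\eps$ and $k*\eta^\eps$ converge weakly-$*$ in $L^\infty(\mm)$ to predictable functions $\phi$ and $\eta$ of $(t,\omega,y)$, with $0\le\eta\le1$. Let $\Psi=\phi+\eta\chi$.

If $\theta$ is bounded and predictable and $\psi$ is Lipschitz and bounded, then
\[
\big(\phi^\eps[\theta]+\eta^\eps[\chi\theta],\psi\big)=m_t(\Psi^\eps\theta\psi)+O(\sqrt\eps)\|m_t\| .
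\]
We use this with $\theta=1$, recalling that $[\chi]=0$, and with the components of $c$. By Proposition \ref{pert}, the kernel $\Psi^\eps m$ satisfies (\ref{FP}) with $\nu=0$, up to errors which tend to $0$ in $L^2(dt\otimes P)$. The processes $m_t(\Psi^\eps\theta)$ converge weakly in $L^2(dt\otimes P)$ to $m_t(\Psi\theta)$, and Lebesgue and It\^o integrals are weakly continuous on this space. Hence $\Psi m$ is a flow with zero initial value.

Suppose that $\Psi m=0$ on $I$. By (\ref{chi}), $\phi=0$ and $\eta s^2=0$, $\mm$-almost everywhere on $I$. Let $\zeta(t,\omega,y)$ be bounded, predictable, $\R^d$-valued and uniformly Lipschitz in $y$. A variance is at most the mean square distance to any point, so
\[
\int S^2r\,\eta^\eps dy\le m_t\big((k_t*\eta^\eps)\,|z-\zeta|^2\big)+C_\zeta\sqrt\eps\,\|m_t\| .
\]
Therefore
\[
\limsup_{\eps\to0}E\int_I\!\int S^2r\,\eta^\eps dy\,dt\le\int\one_I\,\eta\,\big(s^2+|\hat z-\zeta|^2\big)d\mm\le\|\hat z-\zeta\|^2_{L^2(\mm)} .
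\]
Such functions $\zeta$ approximate $\hat z$ in $L^2(\mm)$, so the left-hand side is $0$.

On the other hand, for fixed $t$ the kernels $k^\eps_t$ are dilations of a single kernel with exponential decay. By the differentiation theorem for measures, for almost every $y$ we have $r\to p$, and $S^2\to s^2$ if $p>0$. Fatou's lemma in (\ref{low}) now contradicts (\ref{crit}). $\bullet$\\

Given a nonnegative flow $m$ on $[0,T]$, let $\NR(m)$ be the vector space of those $\Psi\in L^\infty(\mm)$ for which $\Psi m$ is a flow with zero initial value.

\begin{proposition}\label{pure}
Let $m$ be the flow of a relaxed control, and suppose that $\dim\NR(m)\le N$. Then, $\mm$-almost everywhere:\\
1) $s^2=0$;\\
2) $\mu_{t,y}$ is a Dirac mass on the set $\Lambda$ of those $(t,\omega,y)$ at which $f(t,\omega,y,\cdot)$ is $\mu_{t,y}$-almost surely constant.
\end{proposition}

\noindent{\bf Proof:} By Proposition \ref{sup} we may assume that $q_t=\mu_{t,Y_t}$. Call a time interval \emph{active} if some element of $\NR(m)$ vanishes before it and does not vanish identically on it. Elements attached in this way to non-overlapping intervals are linearly independent. So any partition contains at most $N$ active intervals.

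1) Fix $a<a'$ in $[0,T]$, an event $O\in\FR_a$ and a Lipschitz function $\xi:\R\to[0,1]$. Divide $[a,a']$ into $n$ intervals of equal length, and let $I=[t_0,t_1]$ be one of them. Let $\tilde m=m^w$ be the flow on $[t_0,T]$ with the weight $w=\one_O(X)\xi(Y_{t_0})$. Then $0\le\tilde m\le m$.

If $\tilde m$ satisfies (\ref{crit}), then the flow $\Psi\tilde m$ of Proposition \ref{key}, extended by $0$ before $t_0$, shows that $I$ is active. Thus, with at most $N$ exceptions,
\begin{equation}\label{win}
E\int_ID(\tilde m_t)dt\le C_0E\int_I\|\tilde m_t\|^2dt .
\end{equation}
For $t\in I$,
\[
\|\tilde m_t-\one_O\xi m_t\|\le E^{Q^0}\big[\Gamma_t\,|\xi(Y_t)-\xi(Y_{t_0})|\;\big|\;\FR^X_t\big],
\]
and the right-hand side is $O(n^{-1/2})$ in $L^2(P)$. Since $D$ is Lipschitz and $\|m_t\|$ is bounded in $L^2(P)$, we may replace $\tilde m_t$ by $\one_O\xi m_t$ in (\ref{win}) at the price of an error $O(n^{-3/2})$. The exceptional intervals contribute $O(N/n)$ in total. Summing over $I$ and letting $n\to\infty$, we get
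\[
E\Big[\one_O\int_a^{a'}D(\xi m_t)dt\Big]\le C_0E\Big[\one_O\int_a^{a'}\rho_t(\xi)^2dt\Big].
\]
The sets $(a,a']\times O$ form a semiring which generates ${\cal P}$ on $(0,T]\times\Omega$. Consequently $D(\xi m_t)\le C_0\rho_t(\xi)^2$ for almost all $(t,\omega)$.

For each interval $\Delta\subset\R$ with rational endpoints, choose $\xi$ equal to $1$ on $\Delta$ and supported in the concentric interval $2\Delta$ of double length. Outside a single null set of $(t,\omega)$, we obtain for all such intervals
\[
\frac1{|\Delta|}\int_\Delta\frac{s^2p^2}{(1+p)^2}\,dy\le C_0\,\frac{\rho_t(2\Delta)^2}{|\Delta|} .
\]
Let $\Delta$ shrink to a point $y\in\Delta$. For almost every $y$, the left-hand side tends to the value of the integrand at $y$, while $\rho_t(2\Delta)=O(|\Delta|)$. Hence $s^2p=0$ almost everywhere. By Proposition \ref{sup}, 1), this means that $s^2\rho_t=0$.

2) By 1), $M=0$ in (\ref{rel}), and $z$ is $q_t$-almost surely equal to $Z_t=\hat z(t,X,Y_t)$. Fix $\varphi\in C(U)$ with $|\varphi|\le\frac14$, and put
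\[
\lambda_t=\one_\Lambda(t,X,Y_t),\qquad\chi_t(u)=\lambda_t\,(\varphi(u)-q_t(\varphi)),\qquad\vartheta_t=\int\chi_th\,dq_t .
\]
Since $f$ is constant on $\Lambda$ and $b=z\cdot h-f$,
\begin{equation}\label{mom}
\int\chi_t\,dq_t=0,\qquad\int\chi_tc\,dq_t=(0,\;Z_t\cdot\vartheta_t,\;0,\;\vartheta_t).
\end{equation}
Divide $[0,T]$ into $n$ equal intervals, and let $I$ be one of them. Let $K$ solve $dK=\one_I\beta(K)\vartheta\cdot dW$, $K_0=0$. Then $|K|\le1$, because $\pm1$ are absorbing. Consider the weight $w_t(u)=K_t+\one_I(t)\beta(K_t)\chi_t(u)$. Under $Q^0$ we have $d(\Gamma K)=\Gamma(K\bar h+\one_I\beta(K)\vartheta)\cdot dX$. By It\^o's formula and (\ref{mom}),
\[
d\big(\Gamma K\psi(Y)\big)=\Gamma\Big(\int w\,(\tfrac12|z|^2\psi''+b\psi')\,dq\Big)dt+\Gamma\Big(\int w\,(z\psi'+h\psi)\,dq\Big)\cdot dX .
\]
As $\int w\,dq=K$, conditioning on $X$ shows that $m^w$ is a flow with zero initial value. It vanishes before $I$. If $I$ is not active, it vanishes on $I$ as well, and testing against $\varphi$ gives
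\[
0=E^Q\int_I\big(K_tq_t(\varphi)+(1-K_t^2)\lambda_t{\rm Var}_{q_t}(\varphi)\big)dt .
\]
Since $E^QK_t^2\le C/n$, it follows that $E^Q\int_I\lambda_t{\rm Var}_{q_t}(\varphi)dt=O(n^{-3/2})$. We sum over $I$, with at most $N$ exceptions as before, and let $n\to\infty$. This gives $\lambda_t{\rm Var}_{q_t}(\varphi)=0$ almost everywhere. A countable family of functions $\varphi$ separating the points of $U$ completes the proof. $\bullet$\\

\noindent{\bf Proof of Theorem \ref{main}:} 1) Fix a relaxed control, with initial value $y_0$ and vector $j$. Let $(\theta_k)$ be a sequence of Carath\'eodory functions which begins with the components of $\ell$, and whose other terms are bounded and separate the finite measures on ${\cal P}\otimes{\cal B}(\R)\otimes{\cal B}(U)$. We identify the flow $m$ of a control with the sequence $(\int\theta_kd\mm)_k\in\R^\N$. By Lemma \ref{comp} and the remarks following it, the flows of the relaxed controls with initial value $y_0$ and $J=j$ form a nonempty compact convex set. Let $m$ be an extreme point of this set.

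We claim that $\dim\NR(m)\le N$. Otherwise there is a nonzero $\Psi\in\NR(m)$ with $|\Psi|\le1$ and $\int\Psi\ell\,d\mm=0$. The kernels $(1\pm\Psi)m$ are then distinct nonnegative flows with initial value $\delta_{y_0}$. By Proposition \ref{sup} they are flows of relaxed controls, and these have $J=j$. This contradicts extremality.

By Proposition \ref{pure}, $\mm$-almost everywhere $\mu_{t,y}$ is carried by the set $U_{\hat z}$. On $\Lambda$ it is a Dirac mass. Outside $\Lambda$, the function $f$ is not constant on $U_{\hat z}$. By (C), the image of $U_{\hat z}$ under $(h,f,\ell)$ is then convex and compact, so it contains the average of $(h,f,\ell)$ under $\mu_{t,y}$. In both cases some point of $U$ gives to $(z,h,f,\ell)$ its average under $\mu_{t,y}$. Filippov's implicit function theorem (\cite{ab}, Theorem 18.17) provides a predictable choice $\mathsf{u}(t,\omega,y)$ of such a point.

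Take the relaxed control with flow $m$ and $q_t=\mu_{t,Y_t}$ given by Proposition \ref{sup}, and set $u_t=\mathsf{u}(t,X,Y_t)$. Since $s^2=0$, we have $M=0$ and $\bar b=\bar z\cdot\bar h-\bar f$. Thus (\ref{rel}) is the system (\ref{sys}) for the feedback $u$, and its vector $J$ equals $j$.

2) These properties hold for relaxed controls, by Lemma \ref{comp} and the remarks following it. By 1) they hold for strict controls.

3) We minimize $F$ over the intersection of ${\cal K}$ with the compact set of 2), and apply 1). $\bullet$

\section{Applications and Discussion of the Assumptions}

We begin with controlled BSDEs. Let ${\cal Z}\subset\R^d$ be compact, not necessarily convex, and let $\Phi:\Omega\to\R$ be bounded and Borel. Consider the coupled system
\begin{equation}\label{fb}
\left\{\begin{array}{l}
dX_t=h(t,X,Y_t,Z_t,u_t)dt+dW_t,\quad X_0=0,\\
dY_t=-f(t,X,Y_t,Z_t,u_t)dt+Z_t\cdot dW_t,\quad Y_T=\Phi(X),\quad Z_t\in{\cal Z},
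\end{array}\right.
\end{equation}
with $Y_0$ deterministic. We suppose that $h,f,\ell,g$ satisfy (A), with $(z,u)\in{\cal Z}\times U$ as the control variable.

\begin{corollary}\label{corfb}
Suppose that $\{(h,f,\ell)(t,\omega,y,z,u)\,|\,u\in U\}$ is convex for each fixed $(t,\omega,y,z)$. Let ${\cal K}$ be closed and $F$ lower semicontinuous. If some solution of (\ref{fb}) satisfies $(Y_0,J)\in{\cal K}$, then the minimum of $F(Y_0,J)$ over all such solutions is attained, with $Z_t$ and $u_t$ given by predictable functions of $(t,X,Y_t)$.
\end{corollary}

\noindent{\bf Proof:} This is (\ref{sys}) with the control $(z,u)$ and the driver $f+z\cdot h$, and (C) holds. We add to $g$ the component $|y-\Phi(\omega)|\wedge1$ and constrain its expectation to be $0$. Since $Y_0=E^Q[\Phi(X)+\int_0^Tf\,dt]$ stays in a compact interval, Theorem \ref{main} applies. $\bullet$

\begin{remark}\label{remH}{\rm
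Let us compare with hypothesis (H) of \cite{blrt}, when the forward diffusion matrix is the identity. That hypothesis requires the convexity of a set of vectors having $z$, the forward drift and the driver among their coordinates, where $z$ ranges at least over a given ball. Midpoints of vectors with the same $z$ show that (H) implies the convexity in $u$ of the drift and the driver assumed in Corollary \ref{corfb}. If $U$ is a single point, midpoints of vectors with different $z$ show that (H) forces the driver to be affine on that ball. In Corollary \ref{corfb} the dependence on $z$ is only continuous, and no orthogonal martingale appears.}
\end{remark}

Next we consider contracts. The output $X$ is a Brownian motion for a filtration $\mathbb{G}$ under a measure $Q^0$. An effort is a $\mathbb{G}$-predictable process $a$ with values in a compact metric space $A$. It changes $Q^0$ into the measure $Q^a$ under which $X$ has the drift $h(t,X,a_t)$, and it costs $\kappa(t,X,a_t)$ per unit of time. The functions $h$ and $\kappa$ are bounded, predictable and continuous in $a$. Put $H(t,\omega,z)=\max_{a\in A}(z\cdot h-\kappa)$. As in \cite{san,cpt}, a contract with sensitivity $Z$ delivers to the agent the terminal utility $Y_T$, where
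\[
Y_t=y_0-\int_0^tH(s,X,Z_s)ds+\int_0^tZ_s\cdot dX_s .
\]
We take $Z$ predictable with values in a compact set ${\cal Z}$. Then
\begin{equation}\label{agent}
E^{Q^a}\Big[Y_T-\int_0^T\kappa\,dt\Big]=y_0-E^{Q^a}\int_0^T(H-Z\cdot h+\kappa)\,dt .
\end{equation}
So the agent's value is $y_0$, and an effort is a best response exactly when the last expectation vanishes.

The principal chooses the filtered space, the contract and a best response $a$ in order to maximize $E^{Q^a}[g(X,Y_T)]$, with $g$ real-valued as in (A). She is subject to the participation constraint $y_0\ge y_*$ and to the payment constraint $\xi_-(X)\le Y_T\le\xi_+(X)$, where $\xi_-\le\xi_+$ are bounded Borel functions.

\begin{corollary}
If some contract satisfies the constraints, the principal's problem has a solution. The optimal sensitivity and the optimal effort are pure, and they are predictable functions of the output path and of the agent's current promised utility $Y_t$.
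\end{corollary}

\noindent{\bf Proof:} Take $u=(z,a)$, $f=H$ and $\ell=H-z\cdot h+\kappa\ge0$, and add to $g$ the distance from $y$ to $[\xi_-,\xi_+]$. Incentive compatibility and the payment constraint then state that two components of $J$ vanish. By (\ref{agent}), $y_0$ stays in a compact interval. Since $f$ does not depend on $a$, condition (C) holds and Theorem \ref{main} applies. $\bullet$\\

No convexity or concavity of the data is used here, and the best response need not be unique. Compared with \cite{kp}, we impose a pointwise bound on the sensitivity, and we need neither measure-valued actions nor martingale measures. As in \cite{kp}, the filtration may be larger than that of the output.

Our last application concerns portfolios. Let the returns of the risky assets be $\sigma_t(\vartheta_tdt+dX_t)$, where $X$ is a Brownian motion and $\sigma,\vartheta$ are bounded predictable functions of $X$. The interest rate is $0$. The vector of the proportions of wealth held in these assets is restricted to an arbitrary compact set $U$. For exponential, power and logarithmic utilities, nonconvex constraints were treated by Hu, Imkeller and M\"uller \cite{him}.

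\begin{corollary}
Let ${\cal U}(\omega,x)$ be Borel, continuous in the wealth $x>0$, and bounded in absolute value by $L(x^L+x^{-L})$. Then the expected utility of terminal wealth attains its maximum on a suitable reference system. The optimal portfolio is a predictable function of the market history and of the current wealth.
\end{corollary}

\noindent{\bf Proof:} The logarithm of the wealth satisfies (\ref{sys}) with $h=0$, $z=\sigma^*u$ and $f=\frac12|z|^2-z\cdot\vartheta$. Since $f$ is a function of $z$, condition (C) holds. $\bullet$\\

We end with four examples which delimit Theorem \ref{main}. In all of them $d=1$, $h=0$, $g=0$ and $y_0=0$, and we minimize a scalar $J$ whose infimum is $0$.

\begin{enumerate}
\item \emph{Condition (C) cannot be omitted.} Let $U=\{-1,1\}$, $z=0$, $f=u$ and $\ell=|y|$. Rapid switching makes $J$ small, but $J=0$ would force $u=0$.

\item \emph{There cannot be a second controlled state.} Let $U=\{-1,1\}$, $dY=u\,dX$ and $dY'=u\,dt$ with $Y'_0=0$, and let $\ell=|y'|$. The diffusion coefficient is one-to-one in $u$, yet the infimum is not attained. One may regard $Y'$ either as a second backward component or as a forward component controlled outside the range of its noise.

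\item \emph{The bound on $Z$ cannot simply be removed.} Let $U=\R$, $z=u$, $f=0$ and $\ell=(1-y^2)^+$. Sending $Y$ quickly to $\pm1$ makes $J$ small, but $J>0$ for every continuous $Y$.

\item \emph{The optimal control need not be adapted to $X$.} Let $U=\{-1,1\}$, $z=u$, $f=0$ and $\ell=(uy)^-$. Then $Y$ is a Brownian motion, and $J=0$ if and only if $dY={\rm sign}(Y)dX$. This is Tanaka's equation, which has a weak solution but no strong one.
\end{enumerate}

\end{document}
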